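\documentclass[12pt,reqno]{amsart}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=red}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for heteroclinic connections]{A short existence proof for heteroclinic connections of double-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heteroclinic connection, direct method, double-well potential, compactness up to translations}
\subjclass[2020]{34C37, 37J46, 49J45}

\begin{abstract}
We give a one-page proof of Sourdis' theorem that the system $u''=h(x)\nabla W(u)$, with $h$ positive and periodic, has a solution joining the two zeros of a general double-well potential $W$. Each term of a minimizing sequence is centered at the minimum point of a scalar primitive. The conditions at infinity then pass to the limit, with no constraints, no surgery and no counting of transitions. The argument also applies when $h$ approaches a periodic function from below.
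\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $a_-\neq a_+$ be points of $\R^n$, $n\geq1$. A \emph{heteroclinic connection} between them is a solution $u\in C^2(\R,\R^n)$ of
\begin{equation}\label{P}
u''=h(x)\nabla W(u)\ \ \text{in }\R,\qquad \lim_{x\to\pm\infty}u(x)=a_\pm .
\end{equation}
The hypotheses on the potential are
\begin{equation}\label{W1}
W\in C^1(\R^n),\qquad W(a_\pm)=0,\qquad W>0\ \text{ on }\R^n\setminus\{a_-,a_+\},
\end{equation}
and
\begin{equation}\label{W2}
\int_0^\infty\sqrt{\omega(s)}\,ds=\infty,\qquad\text{where }\ \omega(s)=\min_{|\nu|=1}W(s\nu).
\end{equation}
The function $\omega$ is continuous, since $W$ is uniformly continuous on bounded sets. The weight always satisfies
\begin{equation}\label{H}
h\in C(\R),\qquad h\geq h_0\ \text{ for some constant }h_0>0 .
\end{equation}
We look for a minimizer of the energy
\[
J(u)=\int_\R\Big\{\frac12|u'|^2+h(x)W(u)\Big\}dx
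\]
in the class
\[
\A=\Big\{u\in W^{1,2}_{loc}(\R,\R^n)\ :\ \lim_{x\to\pm\infty}u(x)=a_\pm\Big\}.
\]

\subsection{Motivation}
In the gradient theory of phase transitions, such a minimizer is the profile of an interface between two phases, and its energy is the surface tension (see \cite{AFS,Mo}).

The obstacle to the direct method is that $\A$ is not closed under locally uniform convergence: the transition can slide off to infinity. Pinning the maps at an intermediate value does not by itself cure this. A map may leave $a_-$, return, wait for a long time, and only then travel to $a_+$. If it is pinned during the first excursion, the limit joins $a_-$ to itself. Most of the work in the existing proofs goes into this difficulty. Our purpose is to show that a different choice of translation removes it.

\subsection{Known results}
The variational treatment goes back to Rabinowitz \cite{R1,R2}; see the survey \cite{BS}, and \cite{AS,FGN} for later proofs by minimization of $J$. We know of three ways around the above obstacle.

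The first is surgery. One cuts a map near a well and pastes in a cheap piece. Comparing its cost with a lower bound for the cost of an excursion shows that a minimizer, or an almost minimizer, stays near a well once it has come very close to it. Alessio, Montecchiari and Zuniga \cite[Sec.~2]{AMZ} apply this to a minimizing sequence. Sourdis \cite{So} applies it to the constrained minimizers of Alikakos and Fusco \cite{AF}, and then removes the constraints by a translation.

The second is counting. One bounds the number of transitions by the energy, groups them along a subsequence into clusters that drift apart, and finds a cluster leading from $a_-$ to $a_+$. Arguments of this type are due to D\"oring, Ignat and Otto \cite[Lemma~1]{DIO}, Smyrnelis \cite[Lemma~2.4]{Sm1}, \cite[Lemma~2.2]{Sm2}, and Ignat and Monteil \cite{IM}. These works are the closest to ours. They show that a good translation exists for every sequence of bounded energy, minimizing or not.

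The third, for constant $h$, is geometric. Monteil and Santambrogio \cite{MS} and Zuniga and Sternberg \cite{ZS} construct a geodesic for the degenerate length $\int\sqrt{2W(u)}\,|u'|$ and then reparametrize it.

\subsection{The main result}
We give a new proof of \cite[Thm.~1.1]{So}, under the same hypotheses, and record that the solution is a minimizer.

\begin{thm}\label{main}
Assume \eqref{W1}, \eqref{W2} and \eqref{H}, and let $h$ be $T$-periodic for some $T>0$. Then problem \eqref{P} has a solution $u\in C^2(\R,\R^n)$, which minimizes $J$ in $\A$.
\end{thm}

\subsection{Method of proof and outline of the paper}
Take a continuous function $\sigma$ with $\sigma(a_-)<0<\sigma(a_+)$. For $u\in\A$, a primitive of $\sigma(u)$ has a global minimum point $c$, so that
\[
\int_c^x\sigma(u(t))\,dt\geq0\qquad\text{for all }x\in\R .
\]
We use $c$ as the center of $u$. Like a pinning condition, this inequality survives locally uniform convergence. Unlike a pinning condition, it remembers which well lies at which end.

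This observation replaces the surgery, the counting and the geodesic problem. In particular, we need no lower bound for the cost of a transition. The other ingredients are the usual ones of the direct method: the uniform bound given by Modica's inequality \cite{Mo}, as in \cite{MS,So}, lower semicontinuity, and the convergence of finite energy maps at infinity. They are included below. Restarting a path where its partial sums are smallest is the device behind the cycle lemma of combinatorics \cite{DM,Sp}. We have not seen it used for the connection problem, and this use is the only new idea of the paper.

Section \ref{secproof} contains the proof of Theorem \ref{main}. Section \ref{secfurther} extends it to a class of nonperiodic weights.

\section{Proof of the main result}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $m=\inf_\A J$ is finite, since $\A$ contains smooth maps equal to $a_\pm$ for $\pm x\geq1$. Take $u_k\in\A$ with $J(u_k)\to m$ and $J(u_k)\leq m+1$.

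\smallskip
\emph{Step 1: Centering.} Let $\sigma(p)=|p-a_-|-|p-a_+|$, so that $\sigma(a_-)<0<\sigma(a_+)$. As $u_k\in\A$, the function $x\mapsto\int_0^x\sigma(u_k)\,dt$ tends to $+\infty$ both as $x\to+\infty$ and as $x\to-\infty$. It therefore attains its minimum at some point $c_k$, which means that
\begin{equation}\label{center}
\int_{c_k}^x\sigma(u_k)\,dt\geq0\qquad\text{for all }x\in\R .
\end{equation}
Translations by multiples of $T$ preserve $\A$ and $J$, so we may assume that $c_k\in[0,T]$.

\smallskip
\emph{Step 2: Passing to the limit.} Let $G(r)=\int_0^r\sqrt{2h_0\,\omega(s)}\,ds$. The function $G(|u_k|)$ is locally absolutely continuous, and almost everywhere
\[
\frac{d}{dx}G(|u_k|)\leq\sqrt{2h_0W(u_k)}\,|u_k'|\leq\frac12|u_k'|^2+h(x)W(u_k).
\]
Integrating from $-\infty$ gives $G(|u_k|)\leq G(|a_-|)+m+1$ on $\R$. By \eqref{W2}, the $u_k$ are uniformly bounded. Also $\|u_k'\|_{L^2}^2\leq2(m+1)$, whence
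\begin{equation}\label{holder}
|u_k(x)-u_k(y)|^2\leq 2(m+1)|x-y| .
\end{equation}
Along a subsequence, then, $c_k\to c$, $u_k\to u$ locally uniformly (by the Arzel\`a--Ascoli theorem), and $u_k'\rightharpoonup u'$ weakly in $L^2(\R,\R^n)$. Weak lower semicontinuity of the norm and Fatou's lemma give $J(u)\leq m$, while \eqref{center} gives
\begin{equation}\label{limit}
\int_c^x\sigma(u)\,dt\geq0\qquad\text{for all }x\in\R .
\end{equation}

\smallskip
\emph{Step 3: The conditions at infinity.} The map $u$ is bounded and inherits \eqref{holder}, so $W(u)$ is uniformly continuous on $\R$. It is also integrable, since $h_0\int_\R W(u)\leq m$. A uniformly continuous integrable function tends to zero at infinity (Barbalat's lemma). As $u$ is bounded, \eqref{W1} then yields $\dist(u(x),\{a_-,a_+\})\to0$ as $|x|\to\infty$. Being continuous, $u$ has limits $u(\pm\infty)\in\{a_-,a_+\}$. If $u(+\infty)=a_-$, the integral in \eqref{limit} would tend to $-\infty$ as $x\to+\infty$. If $u(-\infty)=a_+$, it would tend to $-\infty$ as $x\to-\infty$. Hence $u\in\A$, and $J(u)=m$.

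\smallskip
\emph{Step 4: The equation.} For $\varphi\in C_c^\infty(\R,\R^n)$ and $s\in\R$ we have $u+s\varphi\in\A$. Therefore
\[
0=\frac{d}{ds}\Big|_{s=0}J(u+s\varphi)=\int_\R\big\{u'\cdot\varphi'+h(x)\nabla W(u)\cdot\varphi\big\}dx .
\]
Thus $u''=h(x)\nabla W(u)$ in the sense of distributions. The right-hand side is continuous, so $u\in C^2(\R,\R^n)$ and $u$ solves \eqref{P}.
\end{proof}

\begin{rem}
The center has a geometric meaning. If the $L^1$ distance
\[
D(c)=\int_{-\infty}^c|u-a_-|\,dx+\int_c^\infty|u-a_+|\,dx
\]
from $u$ to a sharp interface at $c$ is finite, then $D'(c)=\sigma(u(c))$. So Step 1 selects a nearest sharp interface. In this form it is related to the familiar projection onto the translates of a given profile (see, for instance, \cite{Sc}). A map of finite energy may have $D\equiv\infty$, but the primitive of $\sigma(u)$ is always defined.
\end{rem}

\begin{rem}
Suppose that the zero set of $W\geq0$ is finite, and split it into disjoint nonempty sets $Z_-$ and $Z_+$. Take $\sigma(p)=\dist(p,Z_-)-\dist(p,Z_+)$, define $\A$ by $u(\pm\infty)\in Z_\pm$, and replace $|a_-|$ in Step 2 by $\max_{a\in Z_-}|a|$. The same proof gives a connection from some point of $Z_-$ to some point of $Z_+$. For constant $h$ and $Z_-$ a single point, this is the conclusion of \cite{FGN}.
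\end{rem}

\section{Further inhomogeneous problems}\label{secfurther}

Periodicity was used only to bring the centers $c_k$ into a bounded set. A one-sided condition at infinity is enough for that.

\begin{thm}\label{further}
Assume \eqref{W1}, \eqref{W2} and \eqref{H}, and suppose that for some $T>0$
\begin{equation}\label{onesided}
\liminf_{j\in\Z,\ |j|\to\infty}h(x+jT)\geq h(x)\qquad\text{for all }x\in\R .
\end{equation}
Then problem \eqref{P} has a solution $u\in C^2(\R,\R^n)$, which minimizes $J$ in $\A$.
\end{thm}

\begin{proof}
Choose $u_k$ and $c_k$ as before, so that \eqref{center} holds, but do not translate. If $(c_k)$ has a bounded subsequence, Steps 2--4 apply to it unchanged.

Otherwise, pick $j_k\in\Z$ with $c_k-j_kT\in[0,T]$, so that $|j_k|\to\infty$. Put $v_k=u_k(\cdot+j_kT)$ and $h_k=h(\cdot+j_kT)$. The bounds of Step 2 hold for $u_k$ and are invariant under translation. Moreover, $v_k$ satisfies \eqref{center} with the center $c_k-j_kT$. Hence a subsequence of $(v_k)$ converges, as in Step 2, to a bounded map $u$ satisfying \eqref{holder} and \eqref{limit}. By \eqref{onesided}, we have $\liminf_k h_kW(v_k)\geq hW(u)$ pointwise. Weak lower semicontinuity and Fatou's lemma now give
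\[
J(u)\leq\liminf_{k\to\infty}\int_\R\Big\{\frac12|v_k'|^2+h_k(x)W(v_k)\Big\}dx=\lim_{k\to\infty}J(u_k)=m .
\]
Steps 3 and 4 finish the proof.
\end{proof}

\begin{rem}
Condition \eqref{onesided} holds if there is a $T$-periodic function $h_\infty\geq h$ with $h_\infty(x)-h(x)\to0$ as $|x|\to\infty$. For constant $h_\infty$ we recover \cite[Thm.~3.1]{So}. The case of periodic $h_\infty$ was proposed, without proof, in \cite[Rem.~3.4]{So}. Alves \cite{Al} treated it for $n=1$, nondegenerate wells and $h<h_\infty$. Positive weights that diverge at infinity also satisfy \eqref{onesided}. For diverging weights, however, \cite[Thm.~3.2]{So} is stronger, since it does not require \eqref{W2} and allows $h$ to vanish.
\end{rem}

\end{document}
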